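\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ov}{\mathcal O^\vee}
\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wid}{wd}

\title[Sharp bounds for universality criterion sets]{Sharp bounds for universality criterion sets\\ over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

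\begin{document}

\begin{abstract}
Kala, Kr\'asensk\'y and Romeo proved that every totally real field $K$ has a unique minimal universality criterion set $\CC_K$, and that it is finite. We show that, in any fixed degree $d$, the elements of $\CC_K$ have norm $\ll\Delta^{1+\eps}$ and that $\#\CC_K\ll\Delta^{1/2+\eps}$, where $\Delta$ is the discriminant. Both exponents are optimal for every $d\ge2$. The previous bound for the norms was $\exp((24\Delta)^{486})$, for quadratic fields only. We also prove that $\#\CC_K\to\infty$ as $\Delta\to\infty$ in every degree $d\ne2,4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real field of degree $d$, with ring of integers $\OO$, unit group $\U$ and discriminant $\Delta$. Let $\OO^+$ be the set of totally positive integers. A \emph{lattice over $K$} is a finitely generated torsion-free $\OO$-module $L$ with a quadratic map $Q\colon L\to\OO$ such that $Q(v)\in\OO^+$ for $v\neq0$. It is \emph{universal} if it represents all of $\OO^+$. A class $\alpha\in\OO^+/\U^2$ is \emph{critical} if some lattice represents every class except $\alpha$.

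The main theorem of Kala, Kr\'asensk\'y and Romeo \cite[Theorems 1.1 and 3.3]{KKR} says that the set $\CC_K$ of critical classes is the unique minimal set whose representation forces universality, and that it is finite. (The finiteness comes from Chan--Oh \cite{CO}.) For $K=\Q$ this is the set in the 290-Theorem \cite{BH}. Restricting to diagonal or classical lattices gives sets $\CC_K^{\rm diag}\subset\CC_K^{\rm cl}\subset\CC_K$. More generally, for $S\subset\OO^+/\U^2$, the minimal criterion set $\CC_S$ for representing $S$ consists of those $\alpha\in S$ for which some lattice represents $S\setminus\{\alpha\}$ but not $\alpha$.

This theorem gives no bounds. Its authors ask for a bound on the norms of the elements of $\CC_K$ \cite[Question 6.2]{KKR}. They also ask whether, given $d$ and $c$, only finitely many fields of degree $d$ have $\#\CC_K\le c$ \cite[Question 6.1]{KKR}.

\subsection*{Previous results}
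To my knowledge the best results are the following.
\begin{itemize}
\item Kala, Man, Visser and Yatsyna \cite[Theorem 1.3]{KMVY} proved that
\[\Nm(\alpha)\le\exp\bigl((24\Delta)^{486}\bigr)\qquad(\alpha\in\CC_K)\]
when $K$ is real quadratic and $\Delta\ge25\,761$. For $\CC_K^{\rm cl}$ they obtain the exponent $476$ when $\Delta\ge1641$. I know of no bound in terms of $\Delta$ for any $d\ge3$.
\item Kala and Yatsyna \cite{KY} constructed universal diagonal forms of rank $\ll_d\Delta(\log\Delta)^{d-1}$. For $d=2$, rank $\ll\Delta^{1/2+\eps}$ is known \cite{BK}. Yatsyna \cite{Ya} found, in every degree $d\ge2$, fields over which classical universal lattices have rank $\gg_d\Delta^{1/2}$. For these fields $\#\CC_K\gg_d\Delta^{1/2}$.
\item Question 6.1 has a negative answer for $d=2$ \cite[Theorem 1.4]{KMVY}. In higher degree, lower bounds are known for special families, for almost all multiquadratic fields, or under hypotheses on the units or the codifferent \cite{GN,Man,Ya}.
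\end{itemize}

\subsection*{New results}
Embed $K$ in $\R^d$, and write $|x|=\max_i|x_i|$. Let $\Ov=\mathfrak d^{-1}$ be the codifferent. Define the \emph{width} of $\alpha\in\OO^+$ by
\[\wid(\alpha)=\min\{|\delta\alpha| : 0\ne\delta\in\Ov\}.\]

\begin{mainthm}\label{A}
For every $d$ and $\eps>0$ there is $C=C(d,\eps)$ such that, for every totally real field $K$ of degree $d$:
\begin{enumerate}
\item every $\alpha\in\CC_K$ satisfies $\wid(\alpha)\le C\Delta^\eps$ and $\Nm(\alpha)\le C\Delta^{1+\eps}$;
\item $\#\CC_K\le C\Delta^{1/2+\eps}$.
\end{enumerate}
The same holds for $\CC_S$, with $C=C(d,\eps,m)$, if the preimage of $S$ in $\OO^+$ is defined by congruence conditions modulo a positive integer $m$.
\end{mainthm}

Thus, over all but finitely many fields of degree $d$, \emph{a lattice representing all totally positive integers of norm at most $\Delta^{1+\eps}$ is universal}. Taking the elements of $\CC_K$ as coefficients, we also get a universal diagonal form of rank $\ll_{d,\eps}\Delta^{1/2+\eps}$ over every $K$. This halves the exponent of \cite{KY} and matches the exponent of \cite{Ya}.

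\begin{mainthm}\label{B}
For every $d\ge2$ there is $c_d>0$ with the following property. Let $p\equiv1\pmod{2d}$ be a sufficiently large prime, and let $K$ be the subfield of $\Q(\zeta_p)$ of degree $d$. Then $\CC_K^{\rm diag}$ contains at least $c_d\Delta^{1/2}$ classes of norm at least $c_d\Delta$.
\end{mainthm}

Hence, as $K$ runs through the totally real fields of any fixed degree $d\ge2$,
\[
\limsup\frac{\log\max_{\alpha\in\CC_K}\Nm(\alpha)}{\log\Delta}=1,
\qquad
\limsup\frac{\log\#\CC_K}{\log\Delta}=\frac12,
\]
and likewise for $\CC_K^{\rm cl}$ and $\CC_K^{\rm diag}$. The last theorem answers Question 6.1 for $d=3$ and for all $d\ge5$.

\begin{mainthm}\label{C}
Fix $d$ and $c$. If $d\ne2,4$, then only finitely many totally real fields of degree $d$ have a universal diagonal form of rank at most $c$. In particular, only finitely many have $\#\CC_K\le c$. If $d=4$, then all but finitely many of the fields with such a form contain one of finitely many quadratic fields.
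\end{mainthm}

Theorems \ref{A} and \ref{C} are proved by compactness and are \emph{ineffective}. So Theorem \ref{A} improves on the bound of \cite{KMVY} for all but finitely many quadratic fields, but it does not give a numerical bound for an individual field, as \cite{KMVY} does. Question 6.1 remains open for $d=4$.

\subsection*{Method}
Suppose that $L$ represents everything below $\alpha$, and that $\alpha$ has large width. We find a box, much smaller than $\alpha$, in which $\OO$ has bounded shape, and such that $\alpha$ lies in a cone attached to the box. Consider the vectors of $L$ whose values have the size of this box. If they span a group of finite rank, that group represents every integer in the cone. If not, they represent a small element in so many ways that one representation is orthogonal to any given vector of size $\alpha$. In both cases $L$ represents $\alpha$. No Tartakowsky-type theorem is used.

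\subsection*{Notation and standard facts}
Products, quotients and inequalities of vectors in $\R^d$ are coordinatewise, and $x\prec y$ means $x_i<y_i$ for all $i$. The standard basis is $\ee_1,\dots,\ee_d$, and $x\cdot y$ is the standard inner product, so $\Ov$ is dual to $\OO$. Nonzero $\delta\in\Ov$ satisfy $|\Nm(\delta)|\ge1/\Delta$. For a lattice $L$ over $K$ put $B(v,w)=Q(v+w)-Q(v)-Q(w)\in\OO$. Each coordinate of $Q$ is positive semidefinite on $L\otimes_\Z\R$, so $B(v,w)^2\le4Q(v)Q(w)$.

We use basic geometry of numbers \cite{Ca}, and the following two estimates.
\begin{itemize}
\item[(E1)] If a Euclidean lattice of rank $r$ and covolume $V$ has $r$ independent vectors of length $\ll_r1$, then any of its cosets has $\ll_r h^r/V$ points in a ball of radius $h\ge1$.
\item[(E2)] There are $\ll_{d,\eps}k^\eps$ ideals of $\OO$ of norm $k$. Each has $\ll_{d,\eps}k^\eps$ divisors, and at most $2^d$ generators modulo $\U^2$.
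\end{itemize}

\section{Two lemmas over $\Z$}

We use Meyer's theorem: an indefinite rational quadratic form in five variables has a nontrivial rational zero.

\begin{lemma}\label{equal}
Let $M$ be a torsion-free abelian group of infinite rank and $q\colon M\to\Z^d$ a quadratic map. Suppose that $\ell\colon\Z^d\to\Z$ is linear and $\ell(q(v))>0$ for $v\ne0$. Then for every $R$ there are $v_1,\dots,v_R\in M$ and $g\ne0$ such that $q(\sum x_kv_k)=(\sum x_k^2)g$ for all $x\in\Z^R$.
\end{lemma}

\begin{proof}
Work in $M\otimes\Q$ and put $f=\ell\circ q$. An \emph{orthogonal family} will mean a family of nonzero vectors that are pairwise orthogonal for each of $q_1,\dots,q_d$. Such families are linearly independent, and arbitrarily long ones exist because the rank is infinite.

Take an orthogonal family of $5r$ vectors and an index $i$. Order the vectors by increasing ratio $q_i(v)/f(v)$, and let $c$ be the $r$-th ratio. Then $q_i-cf$ is $\le0$ on the first $r$ vectors and $\ge0$ on the others. Split the family into $r$ groups of five, each containing one of the first $r$ vectors. On the span of each group, $q_i-cf$ has a nontrivial zero, either trivially or by Meyer's theorem. These $r$ zeros form an orthogonal family on whose span $q_i=cf$.

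Start with $4R\cdot5^d$ vectors and do this for $i=1,\dots,d$. We obtain an orthogonal family of $4R$ vectors on whose span $q=fg_0$, with $0\ne g_0\in\Q^d$. Split it into $R$ groups of four. By Meyer's theorem the span of each group contains a vector with $f=1$. Multiply these $R$ vectors by a common denominator.
\end{proof}

\begin{lemma}\label{kernel}
For every $d\ge1$ and $\eps>0$ there are $R$ and $H_0$ with the following property. Let $H\ge H_0$, let $A$ be an integer $d\times R$ matrix with entries of absolute value at most $H$, and let $h\ge H^\eps$ be an even integer. Then some $x\in\Z^R$ satisfies $Ax=0$ and $x\cdot x=h$.
\end{lemma}

\begin{proof}
Fix an integer $s>\max(8d,48d/\eps)$ and put $R=32s$. Implied constants depend on $d$ and $s$. Split $A$ into eight blocks $A_1,\dots,A_8$ with $4s$ columns each, and let
\[N=\{y\in\Z^{4s}:A_1y=\dots=A_8y=0\}.\]
This lattice has rank at least $3s$. Its covolume equals that of the lattice of integer points in the span of the rows of the $A_i$, and so is $\ll H^{8d}$. Its successive minima are at least $1$. By Minkowski's second theorem, the first $2s+1$ of them are $\ll H^{8d/s}$. Hence $N$ contains a primitive sublattice $N'$ of $\Z^{4s}$ of rank $2s+1$ with a basis of vectors of length $\ll H^{8d/s}$.

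In this basis write $y\cdot y=cf(z)$, where $c\ge1$ is an integer and the form $f$ has coprime integer coefficients. These are $\ll P:=H^{16d/s}$. For each prime $p$, the image of $N'$ in $\mathbb F_p^{4s}$ has dimension $2s+1$, so it is not totally isotropic. The inner products on $N'$ therefore have greatest common divisor $1$. As $c$ divides twice each of them, $c\mid2$.

Put $a=f(1,0,\dots,0)\ll P$, and let $\omega$ be the number of primes dividing $a$. Modulo any prime, $f$ is not the zero function, because its values determine its coefficients. We choose integers $z_1,\dots,z_{2s+1}$ successively in $[1,Y]$, where $Y=9^\omega+1$, so that modulo each $p\mid a$ the form $f$ remains a nonzero function of the variables not yet chosen. At each step this excludes at most $\min(2,p-1)$ residues modulo $p$. By inclusion--exclusion, at least $3^{-\omega}Y-3^\omega>0$ choices remain. At the end, $a'=f(z)$ is positive and coprime to $a$, and $a'\ll81^\omega P\ll aP\ll P^2$.

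Thus $aa'\ll H^{48d/s}$, and $h/c\ge aa'$ if $H_0$ is large. So $h/c$ is a nonnegative integer combination of $a$ and $a'$. By Lagrange's theorem,
\[h=ca(k_1^2+\dots+k_4^2)+ca'(k_5^2+\dots+k_8^2).\]
Take $y,y'\in N'$ with $y\cdot y=ca$ and $y'\cdot y'=ca'$, and put $x=(k_1y,\dots,k_4y,k_5y',\dots,k_8y')$.
\end{proof}

\section{Frames}\label{frames}

Fix $d$, a nonprincipal ultrafilter on $\mathbb N$, and a sequence $K=K^{(n)}$ of totally real fields of degree $d$. In this section, in the proof of Proposition \ref{key}, and in Section \ref{growth}, we work with sequences indexed by $n$ and suppress the index. Relations are asserted for \emph{almost all} $n$, that is, on a set in the ultrafilter. Sequences that agree for almost all $n$ are identified. Limits are taken along the ultrafilter. \emph{Constant} means independent of $n$, and this applies to implied constants as well.

Thus every real sequence either is bounded and converges, or tends to $\pm\infty$. A sequence in a fixed finite set, such as a bounded integer or a subset of $\{1,\dots,d\}$, is constant.

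\subsection{Definitions}
A \emph{box} is a sequence $t\in\R_{>0}^d$. It defines two abelian groups of sequences,
\[
\Lambda_t=\{x\in\OO: x/t\text{ is bounded}\},\qquad
\Gamma_t=\{\xi\in\Ov: t\xi\text{ is bounded}\}.
\]
Call $t$ \emph{admissible} if no nonzero $\xi\in\Ov$ has $t\xi\to0$; equivalently, $\min_{\xi\ne0}|t\xi|\gg1$. In that case $\xi\mapsto\lim t\xi$ embeds $\Gamma_t$ as a discrete subgroup of $\R^d$. So $\Gamma_t$ has a $\Z$-basis $\xi^1,\dots,\xi^k$ for which the vectors $\lim t\xi^l$ are linearly independent. Let $\RR_t\cong\Gamma_t\otimes\R$ be the space of linear combinations of the $\xi^l$ with \emph{constant} real coefficients. The map $\varphi\mapsto\lim t\varphi$ is an isomorphism of $\RR_t$ onto a constant subspace $\overline\RR_t\subset\R^d$.

A \emph{frame} is an admissible box with $k=d$. For a frame, $\xi^1,\dots,\xi^d$ is a basis of $\Ov$. Indeed, a point of $\Ov$ in their half-open parallelepiped belongs to $\Gamma_t$, and so is zero. Let $b^1,\dots,b^d$ be the dual basis of $\OO$, and write $b(y)=\sum y_lb^l$. By matrix inversion, the vectors $b^l/t$ converge to a basis of $\R^d$. Hence $\Lambda_t$ consists of the $b(y)$ with constant $y\in\Z^d$. We identify $\Lambda_t\otimes\R$ with the space of all $b(y)$ with constant $y\in\R^d$. The map $x\mapsto\lim x/t$ is an isomorphism of this space onto $\R^d$.

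The same duality gives a converse. Suppose that $d$ elements $x\in\Lambda_t$ generate a subgroup of bounded index in $\OO$ and have linearly independent limits $\lim x/t$. Then $t$ is a frame.

Define the \emph{edges} $u_j\in\Lambda_t\otimes\R$ and the \emph{facet forms} $\varphi_j\in\RR_t$ of a frame $t$ by
\[\lim u_j/t=\ee_j,\qquad\lim t\varphi_j=\ee_j\qquad(1\le j\le d).\]
The numbers $\varphi_i\cdot u_j$ are constant, so they equal their limits. Thus these two bases are dual. The \emph{cone} of the frame is
\[\Sigma_t=\sum_j\R_{\ge0}u_j=\{x\in\R^d:\varphi_j\cdot x\ge0\text{ for all }j\}.\]
We have $\Sigma_t=b(\Sigma^0)$, where $\Sigma^0=\{y\in\R^d:\lim b(y)/t\ge0\}$ is a constant simplicial cone.

\subsection{Finding a frame whose cone contains a given point}
The existence of frames is a form of Davenport's lemma \cite[Chapter IV]{Sch}. We need a refinement that also controls the cone.

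\begin{lemma}\label{cover}
Let $s$ be a box, and let $z\in\R^d$ be such that $z/s$ is bounded. Let $t$ be an admissible box and $\{1,\dots,d\}=I\sqcup J$. Assume that
\begin{enumerate}
\item $\RR_t$ has a basis $(\varphi_j)_{j\in J}$ with $\lim t\varphi_j\in\ee_j+\R^I$ and $\varphi_j\cdot z\ge0$;
\item for every $i\in I$ we have $t_i/s_i=\min_l t_l/s_l$ and $\lim z_i/s_i>0$.
\end{enumerate}
Then there is a frame $t^*\le t$ with $z\in\Sigma_{t^*}$, whose $j$-th facet form is $\varphi_j$ for each $j\in J$.
\end{lemma}

\begin{proof}
The proof uses only that $\Gamma=\Ov$ is a lattice in $\R^d$. After rescaling the coordinates we may therefore assume $s=(1,\dots,1)$. We use induction on $\#I$. If $I$ is empty, take $t^*=t$. Otherwise let $\lambda=\min_l t_l$.

\emph{Shrinking the box.} For each $n$, let $W\subset\R^d$ be the span of the $\varphi_j$. It is also the span of a basis $\xi^1,\dots,\xi^k$ of $\Gamma_t$. By (1), $\R^d=W\oplus\R^I$ and
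\begin{equation}\label{W}
|tw|\ll\max_{j\in J}|t_jw_j|\qquad(w\in W).
\end{equation}
(If $J$ is empty, then $W=0$.) Let $\pi$ be the projection onto $\R^I$ along $W$. Since $W$ is spanned by vectors of $\Gamma$, the image $\pi(\Gamma)$ is a lattice in $\R^I$. Choose $\xi\in\Gamma$ with $\mu=|\pi\xi|$ positive and minimal. After subtracting an integer combination of the $\xi^l$, we may assume that $t(\xi-\pi\xi)$ is bounded. As $\xi\notin W$, the vector $t\xi$ is unbounded. Therefore $\lambda\mu\to\infty$.

Put $t'_i=1/\mu$ for $i\in I$ and $t'_j=t_j$ for $j\in J$. Then $t'\le t$, the group $\Gamma_{t'}$ contains $\Gamma_t$ and $\xi$, and $\lim t'\varphi_j=\ee_j$ for $j\in J$.

The box $t'$ is admissible. To see this, let $\xi'\in\Gamma$ satisfy $t'\xi'\to0$. The vector $w=\xi'-\pi\xi'\in W$ has the same $J$-coordinates as $\xi'$, so $tw\to0$ by \eqref{W}. Hence $t'\pi\xi'\to0$, and $\pi\xi'=0$ by the minimality of $\mu$. Now $t\xi'=tw\to0$, so $\xi'=0$.

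It follows that $\overline\RR_{t'}=\R^J\oplus V$ for a constant subspace $V\subset\R^I$. Moreover $V\ne0$, because $\Gamma_{t'}$ has larger rank than $\Gamma_t$.

\emph{Choosing new facet forms.} For $\psi\in V$, let $\psi^\sharp\in\RR_{t'}$ be the element with $\lim t'\psi^\sharp=\psi$. Choose representing sequences that depend linearly on $\psi$. We have $\mu t'_l=1$ for $l\in I$, while $\mu t'_l\ge1$ and $\psi_l=0$ for $l\in J$. Therefore
\[
\mu^{-1}\psi^\sharp\cdot z=\sum_l(t'_l\psi^\sharp_l)\frac{z_l}{\mu t'_l}\longrightarrow\sum_{i\in I}\psi_i\lim z_i .
\]
So the linear functional $\psi\mapsto\mu^{-1}\psi^\sharp\cdot z$ on $V$ can be written as $\sum_{i\in I}y_i\psi_i$ with $y_i\to\lim z_i$. In particular $y_i>0$.

The coordinate functionals $\psi\mapsto\psi_i$, $i\in I$, span $V^*$. By Carath\'eodory's theorem for cones, our functional is a nonnegative combination of some of them that form a basis of $V^*$. Let $J'\subset I$ index this basis. The set $J'$ is nonempty and constant. Let $(\psi^j)_{j\in J'}$ be the dual basis of $V$, and put $\varphi_j=(\psi^j)^\sharp$ for $j\in J'$. Then $\varphi_j\cdot z\ge0$ and $\lim t'\varphi_j\in\ee_j+\R^{I\setminus J'}$. Thus (1) and (2) hold for $t'$ and $J\cup J'$, and the induction hypothesis applies.
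\end{proof}

\subsection{The part of a lattice belonging to a frame}
Let $t$ be a frame and $L$ a lattice over $K$. The rank of $L$ may depend on $n$. Put
\[M_t=\{v\in L:Q(v)\in\Lambda_t\}.\]
By the Cauchy--Schwarz inequality this is a torsion-free abelian group of sequences. The formula $Q(v)=b(q(v))$ defines a quadratic map $q\colon M_t\to\Z^d$, and $q(v)\in\Sigma^0\setminus\{0\}$ for $v\ne0$. Choose a constant integral linear form $\ell$ that is positive on $\Sigma^0\setminus\{0\}$. Then $\ell(q(v))>0$ for $v\neq0$. So Lemma \ref{equal} applies if $M_t$ has infinite rank. The next lemma treats the other case.

\begin{lemma}\label{finite}
Let $m\ge1$ be a constant integer and $\alpha\in\OO$. Suppose that $L$ represents every totally positive $\beta\in\Lambda_t$ with $\beta\equiv\alpha\pmod m$, and that $M_t$ has finite rank. Then $M_t$ is finitely generated, $q(M_t\otimes\R)=\Sigma^0$, and $\Sigma_t\subset\R^d_{\ge0}$. Moreover, if $\alpha\in\Sigma_t$, then $L$ represents $\alpha$.
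\end{lemma}

\begin{proof}
The bilinear form of $\ell\circ q$ is integral and positive definite. So $M_t$ lies in the dual of any finitely generated subgroup of full rank, and it has a finite basis $v_1,\dots,v_r$. (This observation also underlies escalation arguments; see \cite{KR}.) In this basis, $q$ is a constant quadratic map $\Z^r\to\Z^d$. For almost all $n$,
\begin{equation}\label{id}
Q\Bigl(\sum_kx_kv_k\Bigr)=b(q(x))\qquad\text{for all }x\in\R^r,
\end{equation}
since this amounts to finitely many identities between coefficients.

The map $q\colon\R^r\to\R^d$ is proper. Its image is therefore closed. The image is also stable under positive scaling and contained in $\Sigma^0$.

The coordinates of $\alpha$ in the basis $b^1,\dots,b^d$ lie in a constant coset $Y$ of $m\Z^d$. If a constant $y\in Y$ is in the interior of $\Sigma^0$, then $b(y)\in\Lambda_t$ is totally positive, so $y\in q(\Z^r)$ by hypothesis. The rays through these points are dense in $\Sigma^0$. Hence $q(\R^r)=\Sigma^0$, and \eqref{id} gives $\Sigma_t\subset\R_{\ge0}^d$.

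A nonzero element of $\OO$ has no zero coordinate. So $b(y)$ is totally positive for every nonzero constant $y\in Y\cap\Sigma^0$, including those on the boundary. By hypothesis, $Y\cap\Sigma^0\subset q(\Z^r)$. This inclusion does not involve $n$. If $\alpha\in\Sigma_t$, we apply it, for each $n$ separately, to the coordinate vector of $\alpha$. Then \eqref{id} shows that $L$ represents $\alpha$.
\end{proof}

\section{The upper bounds}

\begin{proposition}\label{key}
For all $d,m\ge1$ and $\eps>0$ there is $C$ with the following property. Let $K$ be totally real of degree $d$, let $L$ be a lattice over $K$, and let $\alpha\in\OO^+$. Suppose that $L$ does not represent $\alpha$, but represents every $\beta\equiv\alpha\pmod m$ with $0\prec\beta\prec\alpha$. Then $\wid(\alpha)\le C\Nm(\alpha)^\eps$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of such triples $(K,L,\alpha)$ with $H^{-\eps}\wid(\alpha)\to\infty$, where $H=\Nm(\alpha)$. The lattice $\alpha\Ov$ has covolume $H/\sqrt\Delta$, so $\wid(\alpha)\le H^{1/d}$ by Minkowski's theorem. Hence $H\to\infty$.

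The box $t^0=H^{-\eps}\alpha$ is admissible and $\Gamma_{t^0}=0$. Apply Lemma \ref{cover} to it, with $s=z=\alpha$ and $J=\emptyset$. We obtain a frame $t$ with
\[t\le H^{-\eps}\alpha,\qquad\alpha\in\Sigma_t.\]
Every $\beta\in\Lambda_t$ satisfies $\beta\prec\alpha$. If $M_t$ had finite rank, $L$ would therefore represent $\alpha$ by Lemma \ref{finite}. So $M_t$ has infinite rank.

Take $R$ from Lemma \ref{kernel}, applied with $d$ and $\eps/2$. By Lemma \ref{equal} there are pairwise orthogonal $v_1,\dots,v_R\in M_t$ with the same totally positive value $Q(v_k)=\gamma\in\Lambda_t$. Let $h$ be the least multiple of $2m$ with $h\ge H^{\eps/2}$. Then $|h\gamma/\alpha|\ll H^{-\eps/2}$, so $0\prec\alpha-h\gamma\prec\alpha$. By hypothesis there is $v\in L$ with
\[Q(v)=\alpha-h\gamma.\]

We have $\prod_it_i\gg\Nm(\gamma)\ge1$, so $\prod_i(\alpha_i/t_i)\ll H$. Each factor is at least $1$, so each factor is $\ll H$. By Cauchy--Schwarz,
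\[|B(v,v_k)/t|\ll\max_i(\alpha_i/t_i)^{1/2}\ll H^{1/2}.\]
Thus the integer coordinates of $B(v,v_k)$ in the basis $b^1,\dots,b^d$ are $\ll H^{1/2}$, and so they are at most $H$ in absolute value. For almost all $n$, Lemma \ref{kernel} gives $x\in\Z^R$ with $\sum x_kB(v,v_k)=0$ and $\sum x_k^2=h$. Then
\[Q\Bigl(v+\sum_kx_kv_k\Bigr)=(\alpha-h\gamma)+h\gamma=\alpha,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
It is enough to treat $\CC_S$, since $\CC_K$ is the case $m=1$. We may assume $\eps<1/(2d)$, and it suffices to prove the bounds with $O_d(\eps)$ in place of $\eps$.

Let $\alpha\in\CC_S$, and let $L$ represent $S\setminus\{\alpha\}$ but not $\alpha$. If $\beta\equiv\alpha\pmod m$ and $0\prec\beta\prec\alpha$, then $\beta\in S$ and $\Nm(\beta)<\Nm(\alpha)$, so $L$ represents $\beta$. Choose a nonzero $\delta\in\Ov$ with $|\delta\alpha|=\wid(\alpha)$. Proposition \ref{key} gives
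\[\Nm(\alpha)/\Delta\le|\Nm(\delta\alpha)|\le\wid(\alpha)^d\ll\Nm(\alpha)^{d\eps}.\]
Hence $\Nm(\alpha)\ll\Delta^{1/(1-d\eps)}\le\Delta^{1+2d\eps}$, and then $\wid(\alpha)\le h$ for some $h\asymp\Delta^{2\eps}$ with $h\geq 1$, independent of $\alpha$. This proves (1).

For (2), note that $\xi=\delta\alpha$ is a nonzero element of $\Ov$ with $|\xi|\le h$. Every nonzero $x\in\OO$ has $|x|\ge1$. By Mahler's transference theorem, $\Ov$ therefore has $d$ independent vectors of length $\ll_d1$. Its covolume is $\Delta^{-1/2}$, so by (E1) there are $\ll h^d\Delta^{1/2}$ possibilities for $\xi$. The ideal $\alpha\OO$ divides the integral ideal $\xi\mathfrak d$, whose norm is at most $h^d\Delta$. By (E2), each $\xi$ arises from $\ll(h^d\Delta)^\eps$ classes $\alpha$. Thus $\#\CC_S\ll\Delta^{1/2+O_d(\eps)}$.
\end{proof}

\section{Optimality: proof of Theorem \ref{B}}

The choice of fields and the use of elements of trace one follow Yatsyna \cite{Ya}. We add a sieve for square factors. Its use of short lattice vectors is in the spirit of Greaves \cite{Gr}.

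We need the following classical facts about the field $K$ of Theorem \ref{B}; see \cite[Lemmas 4.1 and 4.2]{Ya}. It is totally real, $\Delta=p^{d-1}$, and $\Tr(\OO)=\Z$. The codifferent is $\Ov=p^{-1}\{x\in\OO:p\mid\Tr x\}$, and it has a totally positive generator $\delta$. The trace-zero sublattice of $\OO$ is isometric to $\sqrt p\,A_{d-1}$. Consequently
\[\Gamma=\{\xi\in\Ov:\Tr\xi=0\}\cong p^{-1/2}A_{d-1},\]
and the elements of $\Ov$ of trace $1$ form a coset of $\Gamma$. Let $\XX$ be the set of points of this coset within Euclidean distance $1/(2d)$ of $(1/d,\dots,1/d)$. For large $p$ we have $\#\XX\asymp\Delta^{1/2}$. Every $\xi\in\XX$ is totally positive and has $\Nm(\xi)\asymp1$. Implied constants here depend only on $d$ and a small $\eps>0$.

Fix representatives for $\OO^+/\U^2$. For each $\xi\in\XX$, choose a factorization $\xi=\delta\beta\omega^2$ in which $\omega\in\OO$ and $\beta$ is one of the representatives and is squarefree, that is, not divisible by the square of a nonunit. Then
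\begin{equation}\label{normprod}
\Nm(\beta)\Nm(\omega)^2\asymp\Delta.
\end{equation}
The element $\beta$ is indecomposable: a decomposition $\beta=\beta'+\beta''$ in $\OO^+$ would express $1=\Tr\xi$ as a sum of two positive integers. Every squarefree indecomposable belongs to $\CC_K^{\rm diag}$ \cite[Theorem 4.2]{KKR}.

Each $\beta$ arises from at most $d$ elements $\xi$, because the positive definite integral bilinear form $\Tr(\delta\beta xy)$ on $\OO$ has at most $d$ pairs $\pm\omega$ of vectors of norm $1$. By \eqref{normprod}, it is enough to find $Y=Y(d)$ such that, for large $p$, at most half of the $\xi\in\XX$ have $|\Nm(\omega)|>Y$.

For an ideal $\aaa$, let $\XX_\aaa$ be the set of $\xi\in\XX$ with $\omega\OO=\aaa$. If it is nonempty, it lies in a coset of $\Gamma_\aaa=\Gamma\cap\aaa^2\Ov$. In that case $\aaa^2\Ov$ contains an element of trace $1$, so $[\Gamma:\Gamma_\aaa]=(\Nm\aaa)^2$. We bound $\sum_{\Nm\aaa>Y}\#\XX_\aaa$ in four parts, using (E2) throughout.

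(i) \emph{$\Nm\aaa>\Delta^{1/3}$.} Then $\Nm(\beta)\ll\Delta^{1/3}$. Counting the possible $\beta$ bounds the contribution by $O(\Delta^{1/3+\eps})$.

(ii) \emph{$\Nm\aaa\le\Delta^{1/3}$ and $\#\XX_\aaa\le\Delta^{1/12}$.} The contribution is $O(\Delta^{5/12+\eps})$.

(iii) \emph{$\XX_\aaa$ affinely spans the hyperplane $\Tr=1$.} Then $\Gamma_\aaa$ has $d-1$ independent vectors of length at most $1$. By (E1), $\#\XX_\aaa\ll\Delta^{1/2}(\Nm\aaa)^{-2}$. The sum over $\Nm\aaa>Y$ is $O(\Delta^{1/2}Y^{-1/2})$.

(iv) \emph{$\#\XX_\aaa>\Delta^{1/12}$, and $\XX_\aaa$ lies in an affine space of dimension $d-2$.} This forces $d\ge3$. Suppose $T\le\#\XX_\aaa<2T$. By the pigeonhole principle, two points of $\XX_\aaa$ differ by a nonzero $\xi'\in\Gamma_\aaa$ of length $\ll T^{-1/(d-2)}$. Since $\Gamma\cong p^{-1/2}A_{d-1}$, it has $\ll\Delta^{1/2}T^{-(d-1)/(d-2)}$ nonzero vectors this short. Each serves for $\ll\Delta^\eps$ ideals $\aaa$, because $\aaa$ divides $\xi'\mathfrak d$, which has norm $\ll\Delta$. These ideals thus contribute $\ll\Delta^{1/2+\eps}T^{-1/(d-2)}$. Summing over $T=2^k\Delta^{1/12}$, $k\ge0$, gives $o(\Delta^{1/2})$ if $\eps$ is small.

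The total is $\bigl(O(Y^{-1/2})+o(1)\bigr)\Delta^{1/2}$. This is less than $\#\XX/2$ when $Y$ and $p$ are large. \qed

\section{Growth: proof of Theorem \ref{C}}\label{growth}

We use the following special case of Berend's theorem \cite{Be}.
\begin{quote}
If $F$ is totally real of degree at least $3$, then every closed subset of $(F\otimes\R)/\OO_F$ that is invariant under $\OO_F^\times$ is finite or is the whole torus.
\end{quote}
Berend's three hypotheses hold by Dirichlet's unit theorem. There is a unit all of whose positive powers generate $F$. At each embedding some unit has absolute value greater than $1$. Finally, there are two multiplicatively independent units.

Take a sequence of fields $K$ of degree $d$ with $\Delta\to\infty$, each with a universal diagonal form $L=\langle a_1,\dots,a_c\rangle$ of constant rank $c$. We use the conventions of Section \ref{frames}. We shall show that \emph{$K$ is a quadratic extension of a constant field of degree at most $2$.}

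By Hermite's theorem, this proves the first assertion of Theorem \ref{C}. The second follows because the diagonal form whose coefficients are the elements of $\CC_K$ is universal. If the third failed, we could choose the sequence so that $K^{(n)}$ is quartic and contains none of the first $n$ real quadratic fields, which is again a contradiction.

\subsection*{The constant subfield}
Let $F$ be the field of those sequences $x\in K$ that satisfy a constant nonzero polynomial over $\Q$. Any $x\in K$ with a constant coordinate belongs to $F$. All elements of $F$ have degree at most $d$, so $F$ is a number field, of degree $f$ say. Using a primitive element, we regard this fixed field as a subfield of $K$. Since $\Delta\to\infty$, we have $e=[K:F]\ge2$.

The $d$ coordinates fall into $f$ constant \emph{blocks} of size $e$, one above each embedding $\tau$ of $F$. The indicator vectors $\one_\tau$ of the blocks span $F\otimes\R\subset\R^d$. The groups $\Lambda_t$ and $\Gamma_t$ are modules over $\OO_F$, which acts by constant vectors. If $t$ is admissible and $\xi^1,\dots,\xi^k$ is an $F$-basis of $\Gamma_t\otimes\Q$, then $\one_\tau\xi^1,\dots,\one_\tau\xi^k$ is an $\R$-basis of $\one_\tau\RR_t$. The analogous statement holds for $\Lambda_t$ when $t$ is a frame.

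\begin{lemma}\label{rational}
Every frame $t$ satisfies $\Sigma_t\subset\R_{\ge0}^d$. If $j$ lies in the block of $\tau$, then $u_j$ is a constant real multiple of $\one_\tau x$ for some $x\in\Lambda_t$, and $\varphi_j$ is a constant real multiple of $\one_\tau\xi$ for some $\xi\in\Gamma_t$.
\end{lemma}

\begin{proof}
Independent elements of $M_t$ have a constant nonsingular Gram matrix for $\ell\circ q$, so they are $\Z$-independent in $L$. Hence $M_t$ has rank at most $cd$. Lemma \ref{finite} with $m=1$ gives $\Sigma_t\subset\R^d_{\ge0}$ and $q(M_t\otimes\R)=\Sigma^0$.

We have $M_t=\bigoplus_kN_k$, where $N_k=\{\omega\in\OO:a_k\omega^2\in\Lambda_t\}$. So $u_j$ is a sum of terms $a_kw^2\in\Lambda_t\otimes\R$ with $w\in N_k\otimes\R$. After division by $t$, these terms have nonnegative limits with sum $\ee_j$. Each term is therefore a constant multiple of $u_j$. After rescaling, $u_j=a_kw^2$ for one $k$ and one $w\in N_k\otimes\R$.

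Let $\omega\in N_k$. Then $a_kw\omega\in\Lambda_t\otimes\R$ and $(a_kw\omega)^2=u_j\,a_k\omega^2$. So $\lim a_kw\omega/t$ is a multiple of $\ee_j$, and hence $a_kw\omega=\lambda(\omega)a_kw^2$ for a constant $\lambda(\omega)$. In coordinate $j$ this says $\omega_j=\lambda(\omega)w_j$. Fix a nonzero $\omega^0\in N_k$. Then $\omega/\omega^0$ has constant $j$-th coordinate, so it lies in $F$. Thus $w\in\omega^0(F\otimes\R)$, and $u_j\in x(F\otimes\R)$ for $x=a_k(\omega^0)^2\in\Lambda_t$. Also $\one_\tau u_j=u_j$, since both sides lie in $\Lambda_t\otimes\R$ and have the same limit after division by $t$. This proves the claim about $u_j$.

For each $l$ in the block of $\tau$, take $x^l\in\Lambda_t$ with $u_l\in\R\one_\tau x^l$. For $\xi\in\Gamma_t$, the trace $\Tr_{K/F}(\xi x^l)$ is a bounded element of $\OO_F^\vee$, so it is constant. As $\dim_F(\Gamma_t\otimes\Q)=e$, some nonzero $\xi\in\Gamma_t$ makes this trace vanish for the $e-1$ indices $l\ne j$ in the block. Then $\one_\tau\xi\in\RR_t$ is nonzero and orthogonal to every $u_l$ with $l\ne j$. So it is a constant multiple of $\varphi_j$.
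\end{proof}

\begin{lemma}
We have $e=2$.
\end{lemma}

\begin{proof}
Choose a nonzero $\delta\in\Ov$ with $|\Nm(\delta)|$ minimal, and put $s_i=1/|\delta_i|$. Every nonzero $\xi\in\Ov$ satisfies $\prod_i|s_i\xi_i|\ge1$. So $s$ is admissible, and
\begin{equation}\label{nonzero}
\lim s\xi\ \text{ has no zero coordinate if }\ 0\ne\xi\in\Gamma_s\otimes\Q.
\end{equation}
Let $k=\dim_F(\Gamma_s\otimes\Q)$. Since $\delta\in\Gamma_s$, we have $k\ge1$. The space $\overline\RR_s$ is the direct sum of the $k$-dimensional spaces $\one_\tau\overline\RR_s$. Choose a set $J$, with $k$ indices from each block, such that the projection $\overline\RR_s\to\R^J$ is bijective. Let $I$ be its complement. There is a basis $(\varphi_j)_{j\in J}$ of $\RR_s$ with $\lim s\varphi_j\in\ee_j+\R^I$.

Put $z=s\zeta$, where $\zeta_i=1$ for $i\in I$ and $\zeta_j$ is a large constant for $j\in J$. Then $\varphi_j\cdot z\ge0$. By Lemma \ref{cover}, the $\varphi_j$ are facet forms of a frame $t\le s$. Fix $j\in J$, in the block of $\tau$. By Lemma \ref{rational}, $\varphi_j$ is a constant multiple of $\one_\tau\xi$ with $\xi\in\Gamma_t$. Extend an $F$-basis of $\Gamma_s\otimes\Q$ to one of $\Gamma_t\otimes\Q$. Since $\one_\tau\xi\in\one_\tau\RR_s$, comparing coefficients shows that $\xi\in\Gamma_s\otimes\Q$. By \eqref{nonzero}, $\lim s\varphi_j$ has no zero coordinate in the block of $\tau$. But it vanishes on $J\setminus\{j\}$. Hence $k=1$.

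Now $\Gamma_s\otimes\Q=F\delta$. We may therefore take for $J$ any set with one index from each block, and then $\varphi_j=\operatorname{sgn}(\delta_j)\one_\tau\delta$. Suppose that $e\ge3$. Then $\delta_i$ and $\delta_j$ have the same sign for two indices $i\ne j$ in one block. Choose $J$ containing $j$, and put $z=s\zeta$ with
\[
\zeta_j=-1,\qquad\zeta_l=d\ \text{ for }l\in\{i\}\cup(J\setminus\{j\}),\qquad\zeta_l=1\ \text{ otherwise}.
\]
The nonzero coordinates of each $s\varphi_l$ are $\pm1$, so $\varphi_l\cdot z\ge d-(e-1)>0$ for all $l\in J$. Also $\zeta$ is positive outside $J$. By Lemma \ref{cover}, $z$ lies in the cone of some frame. As $z_j<0$, this contradicts Lemma \ref{rational}.
\end{proof}

\begin{lemma}
We have $f\le2$.
\end{lemma}

\begin{proof}
Suppose that $f\ge3$. Let $\tau_1,\dots,\tau_f$ be the embeddings of $F$. For an element $\theta$ of $K$, write $\theta_k$ and $\theta'_k$ for its two coordinates above $\tau_k$.

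The $\OO_F$-module $\OO/\OO_F$ is projective of rank one. By the finiteness of the class number of $F$, there is $\theta\in\OO$ such that $\OO_F+\OO_F\theta$ has bounded index in $\OO$. Comparing discriminants gives $\prod_k|\theta_k-\theta'_k|\to\infty$. After multiplying $\theta$ by a unit of $F$ depending on $n$, we may assume that
\[|\theta_k-\theta_k'|\asymp D\quad(1\le k\le f),\qquad D\to\infty.\]
Put $x=(\theta_1,\dots,\theta_f)\in\R^f=F\otimes\R$. Call a sequence $\eta$ of units of $\OO_F$ \emph{allowed} if $\lim(\log|\eta_k|/\log D)\ge-2/3$ for all $k$. Let $X\subset\R^f/\OO_F$ be the set of limits of $\eta x$ modulo $\OO_F$, over all allowed $\eta$. It is invariant under $\OO_F^\times$.

\emph{The set $X$ is closed.} Let $y^1,y^2,\ldots\in X$ converge to $y$, with corresponding allowed sequences $\eta^1,\eta^2,\dots$. Let $h(n)$ be the largest $h\le n$ for which, at the index $n$,
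\[\operatorname{dist}(\eta^hx,y^h)<1/h\quad\text{and}\quad\min_k|\eta^h_k|\ge D^{-2/3-1/h}.\]
Put $h(n)=1$ if there is none. Each fixed $h$ qualifies for almost all $n$, so $h(n)\to\infty$. The diagonal sequence $\eta^{h(n)}$ is allowed and gives the limit $y$.

\emph{The set $X$ is countable.} Let $\eta$ be allowed, and let $y\in\R^f$ lift the corresponding point of $X$. Choose a sequence $a\in\OO_F$ such that $\kappa=\eta\theta-a$ satisfies $\kappa_k\to y_k$ for all $k$. Define a box $t$ by $t_k=1$ and $t'_k=|\kappa_k-\kappa'_k|$. Since $\eta$ is allowed, $t_k'\to\infty$.

Let $g$ run through a constant $\Z$-basis of $\OO_F$. The elements $g$ and $g\kappa$ generate $\OO_F+\OO_F\theta$. After division by $t$, their coordinates above $\tau_k$ tend to $(g_k,0)$ and $(g_ky_k,\pm g_k)$, with a sign depending only on $k$. These $2f$ limit vectors are independent. So $t$ is a frame, and $\Lambda_t\otimes\Q=F+F\kappa$. One of its edges is $\pm\one_{\tau_k}(\kappa-y_k)$. By Lemma \ref{rational}, this is a constant multiple of $\one_{\tau_k}(g'+g''\kappa)$ with constant $g',g''\in F$. Hence $y_k=-\tau_k(g'/g'')\in\tau_k(F)$, which leaves countably many possibilities for $y$.

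By Berend's theorem, $X$ is finite. Each point of $X$ is then fixed by a unit other than $1$, so it is a torsion point. Choose a constant integer $m\ge1$ with $mX=\{0\}$. Since $\eta=1$ is allowed, there is a sequence $a\in\OO_F$ with $\zeta=mx-a\to0$. Moreover,
\begin{equation}\label{near}
\operatorname{dist}(\eta\zeta,\OO_F)\to0\qquad\text{for every allowed }\eta.
\end{equation}

Fix $k$. As $1/(f-1)<3/5$, Dirichlet's theorem gives a constant unit $u$ of $F$ with $\rho=|u_k|>1$ and $|u_l|\ge\rho^{-3/5}$ for all $l$. Let $r$ be the largest integer with $\rho^r\le D^{10/9}$. For every sequence of integers $\nu$ with $0\le\nu\le r$, the sequence $u^\nu$ is allowed.

Put $c_0=1/(2|u|)$. We claim that $|u^r\zeta|\le c_0$. Otherwise let $\nu\le r$ be the least nonnegative integer with $|u^\nu\zeta|>c_0$. Then $\nu\ge1$ because $\zeta\to0$, so $c_0<|u^\nu\zeta|\le1/2$. Nonzero elements $g\in\OO_F$ have $|g|\ge1$. Hence $u^\nu\zeta$ is at distance at least $c_0$ from $\OO_F$, contrary to \eqref{near}.

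It follows that $|\zeta_k|\le c_0\rho^{-r}\ll D^{-10/9}$, and this holds for every $k$. The conjugates of the nonzero integer $m\theta-a\in\OO$ are the numbers $\zeta_k$ and $\zeta_k+m(\theta'_k-\theta_k)$. Therefore
\[1\le|\Nm(m\theta-a)|\ll\bigl(D^{-10/9}D\bigr)^f\to0,\]
a contradiction.
\end{proof}

This completes the proof of Theorem \ref{C}.

\begin{thebibliography}{KMVY}

\bibitem[Be]{Be} D. Berend, \emph{Multi-invariant sets on tori}, Trans. Amer. Math. Soc. \textbf{280} (1983), 509--532.

\bibitem[BH]{BH} M. Bhargava, J. Hanke, \emph{Universal quadratic forms and the 290-theorem}, preprint.

\bibitem[BK]{BK} V. Blomer, V. Kala, \emph{On the rank of universal quadratic forms over real quadratic fields}, Doc. Math. \textbf{23} (2018), 15--34.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[CO]{CO} W. K. Chan, B.-K. Oh, \emph{Can we recover an integral quadratic form by representing all its subforms?}, Adv. Math. \textbf{433} (2023), Paper No. 109317.

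\bibitem[GN]{GN} \emph{Lower bounds on ranks of universal quadratic forms through geometry-of-numbers}, preprint, arXiv:2611.17965.

\bibitem[Gr]{Gr} G. Greaves, \emph{Power-free values of binary forms}, Quart. J. Math. Oxford \textbf{43} (1992), 45--65.

\bibitem[KKR]{KKR} V. Kala, J. Kr\'asensk\'y, G. Romeo, \emph{Universality criterion sets for quadratic forms over number fields}, arXiv:2410.22507.

\bibitem[KMVY]{KMVY} V. Kala, S. H. Man, R. Visser, P. Yatsyna, \emph{Explicit Tartakowsky theorem and universality criterion sets over totally real number fields}, arXiv:2611.21117.

\bibitem[KY]{KY} V. Kala, P. Yatsyna, \emph{On Kitaoka's conjecture and lifting problem for universal quadratic forms}, Bull. Lond. Math. Soc. \textbf{55} (2023), 854--864.

\bibitem[KR]{KR} J. Kr\'asensk\'y, G. Romeo, \emph{Escalations and criteria over real quadratic fields}, arXiv:2608.12648.

\bibitem[Man]{Man} S. H. Man, \emph{Minimal rank of universal lattices and number of indecomposable elements in real multiquadratic fields}, Adv. Math. \textbf{447} (2024), Paper No. 109694.

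\bibitem[Sch]{Sch} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem[Ya]{Ya} P. Yatsyna, \emph{Universal quadratic forms have unbounded rank in every degree}, arXiv:2611.39917.

\end{thebibliography}
\end{document}
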